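\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\cupl}{\mathbf{cup}}
\newcommand{\cat}{\mathbf{cat}}
\newcommand{\rk}{\mathbf{rk}}
\newcommand{\VR}{\operatorname{VR}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Top}{\mathcal{T}\!op}
\newcommand{\de}{d_{\mathrm{E}}}
\newcommand{\di}{d_{\mathrm{I}}}
\newcommand{\dhi}{d_{\mathrm{HI}}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

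\title{Homotopical Stability of Persistent Invariants\\ via a Single Retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\'emoli, Stefanou and Zhou proved that categorical invariants which respect weak homotopy equivalences lift to persistent invariants that are stable under the homotopy interleaving and Gromov--Hausdorff distances. The known proofs of the Gromov--Hausdorff bound first interleave two Vietoris--Rips filtrations, either after replacing them by weakly equivalent ones or up to homotopy.

We give a self-contained proof of their theorem in which this step disappears. The Gromov--Hausdorff bound is read off from one strictly commutative diagram, built from one metric estimate and one deformation retraction. It holds for arbitrary metric spaces and uses only half of the original hypothesis. We also deduce the stability of the persistent cup-length, the rank invariant of the persistent cup module, and the persistent LS-category.
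\end{abstract}

\section{Introduction}

\runin{Persistent Invariants in TDA.}
A filtration can be studied by evaluating an invariant of maps on each of its transition maps. The rank in homology is the basic example. The cup-length \cite{CMSZ} and the Lyusternik--Schnirelmann (LS) category \cite{MSZ} are others. M\'emoli, Stefanou and Zhou \cite{MSZ} unified these under the name of \emph{categorical invariants}. Their homotopical stability theorem \cite[Thm.~2]{MSZ} bounds the erosion distance $\de$ between the resulting persistent invariants by the homotopy interleaving distance $\dhi$ and, for Vietoris--Rips filtrations, by twice the Gromov--Hausdorff distance $\dgh$.

\runin{Earlier Proofs of Stability.}
The bound by $\dhi$ is formal, and all of the geometry lies in the bound by $2\cdot\dgh$. In \cite{MSZ}, the latter is derived from an inequality of Blumberg and Lesnick \cite{BL}, whose proof follows M\'emoli \cite{Mem} and invokes Quillen's Theorem~A. In \cite{DSS}, the authors adapt this route to group actions.

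The simplest earlier route that we know is due to M\'emoli and Zhou \cite[Sec.~3.2]{MZ}. They introduce a distance based on interleavings that commute up to homotopy, bound $\de$ by it for invariants of homotopy classes of maps, and bound it in turn by $2\cdot\dgh$. Such interleavings go back to the contiguity argument of Chazal, de~Silva and Oudot \cite{CdSO}. See also \cite[Sec.~2]{Jar}, which uses a retraction onto a nearby subset, and \cite[Lem.~4.1]{AFMM}, which factors a Vietoris--Rips inclusion through another one up to contiguity.

\subsection*{Our contributions.}

We prove the following theorem. The definitions are recalled in Sec.~\ref{sec:inv}.

\begin{theorem}[Homotopical stability, cf.\ {\cite[Thm.~2]{MSZ}}]\label{thm:main}
Let $\I$ be a categorical invariant of topological spaces, with values in any poset. Assume that
\begin{equation}\label{eq:W}
\I(g\circ f)=\I(f)\quad\text{and}\quad \I(h\circ g)=\I(h)\tag{W}
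\end{equation}
whenever $g$ is a weak homotopy equivalence and the composites are defined. Then all persistent spaces $X_\bullet,Y_\bullet$ satisfy
\begin{equation}\label{eq:HI}
\de\big(\I(X_\bullet),\I(Y_\bullet)\big)\leq\dhi(X_\bullet,Y_\bullet),
\end{equation}
and all nonempty metric spaces $X,Y$, compact or not, satisfy
\begin{equation}\label{eq:GH}
\de\big(\I(\VR_\bullet(X)),\I(\VR_\bullet(Y))\big)\leq 2\cdot\dgh(X,Y).
\end{equation}
Eqn.~\eqref{eq:GH} requires only the first equality in \eqref{eq:W}, and only for homotopy equivalences $g$.
\end{theorem}

The simplification concerns Eqn.~\eqref{eq:GH}. An erosion inequality compares just two maps, so there is no need to compare two whole filtrations. We enlarge one complex $\VR_b(Y)$ by adding each point of $X$ as a twin of a nearby point of $Y$. The enlarged complex deformation retracts onto $\VR_b(Y)$, and the relevant transition map of $\VR_\bullet(X)$ factors through it \emph{strictly}. The inequality is then a single line, Eqn.~\eqref{eq:line}.

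The ingredients are classical. The enlarged complex is a pullback in the sense of \cite{Mem}, and its retraction is the usual straight-line homotopy between contiguous maps, as in the strong collapses of \cite{BM}. What we add is the one-sided strict factorization, which takes the place of both the interleaving and the intermediate distance. Our proof of Eqn.~\eqref{eq:HI} is the formal argument of \cite{MSZ}, condensed, and we claim no novelty for it.

The applications made in \cite{MSZ} follow as well. The next theorem is \cite[Thm.~3]{MSZ}, without its tameness assumption.

\begin{theorem}[Stability of persistent cup modules]\label{thm:cup}
All persistent spaces $X_\bullet,Y_\bullet$ satisfy
\[
\de\big(\cupl(X_\bullet),\cupl(Y_\bullet)\big)\leq
\de\big(\rk(\Phi(X_\bullet)),\rk(\Phi(Y_\bullet))\big)\leq\dhi(X_\bullet,Y_\bullet).
\]
If they are the Vietoris--Rips filtrations of nonempty metric spaces $X$ and $Y$, each of the three terms is at most $2\cdot\dgh(X,Y)$.
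\end{theorem}

\begin{corollary}[Stability of $\cat(\cdot)$]\label{cor:cat}
The persistent LS-category satisfies Eqn.~\eqref{eq:HI} for persistent CW complexes and Eqn.~\eqref{eq:GH} for nonempty metric spaces.
\end{corollary}

\runin{Organization of the paper.}
Sec.~\ref{sec:inv} fixes the definitions. Sec.~\ref{sec:stab} contains the whole proof of Thm.~\ref{thm:main}. In Sec.~\ref{sec:app}, we prove Thm.~\ref{thm:cup} and Cor.~\ref{cor:cat}. In Sec.~\ref{sec:disc}, we compare the argument with the earlier ones.

\section{Persistent invariants}\label{sec:inv}

We work in the category $\Top$ of compactly generated weak Hausdorff spaces, and we identify simplicial complexes and simplicial maps with their geometric realizations. A \textbf{persistent space} is a functor $X_\bullet:(\mathbb{R},\leq)\to\Top$.

\begin{definition}[\cite{MSZ}]
A \textbf{categorical invariant} $\I$ assigns an element of a fixed poset to every space and every map, so that $\I(\id_A)=\I(A)$ and
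\begin{equation}\label{eq:M}
\I(h\circ g\circ f)\leq\I(g)\tag{M}
\end{equation}
for all composable $f,g,h$, identities included. The \textbf{persistent invariant} $\I(X_\bullet)$ is the function $[a,b]\mapsto\I(X_a\to X_b)$ on closed intervals.
\end{definition}

\begin{definition}[Erosion distance, \cite{Pat,Puu}]
Two such functions $\J_1,\J_2$ are \textbf{$\epsilon$-eroded} if, for all $a\leq b$,
\[
\J_1([a-\epsilon,b+\epsilon])\leq\J_2([a,b])\quad\text{and}\quad
\J_2([a-\epsilon,b+\epsilon])\leq\J_1([a,b]).
\]
The infimum of such $\epsilon\geq0$ is $\de(\J_1,\J_2)$, where $\inf\emptyset=\infty$.
\end{definition}

\begin{definition}[Homotopy interleaving distance, \cite{BL}]
Let $X_\bullet,Y_\bullet$ have transition maps $f_s^t,g_s^t$. An \textbf{$\epsilon$-interleaving} consists of maps $\varphi_t:X_t\to Y_{t+\epsilon}$ and $\psi_t:Y_t\to X_{t+\epsilon}$, natural in $t$, with $\psi_{t+\epsilon}\circ\varphi_t=f_t^{t+2\epsilon}$ and $\varphi_{t+\epsilon}\circ\psi_t=g_t^{t+2\epsilon}$. The infimum of such $\epsilon\geq0$ is $\di(X_\bullet,Y_\bullet)$. Write $X_\bullet\simeq X'_\bullet$ if there are natural transformations $X_\bullet\Leftarrow Z_\bullet\Rightarrow X'_\bullet$ whose components are weak homotopy equivalences. Then
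\[
\dhi(X_\bullet,Y_\bullet):=\inf\{\di(X'_\bullet,Y'_\bullet)\mid X'_\bullet\simeq X_\bullet,\ Y'_\bullet\simeq Y_\bullet\}.
\]
\end{definition}

For a metric space $X$, the simplices of $\VR_t(X)$ are the nonempty finite subsets of $X$ of diameter at most $t$. In particular, $\VR_t(X)$ is empty for $t<0$, as in \cite{BL}.\footnote{Padding the filtration with $\VR_0(X)$ for $t<0$ would make Eqn.~\eqref{eq:GH} false: compare one point with two points, using the rank in $\bfH_0$. On the other hand, our proofs work unchanged if ``at most $t$'' is replaced by ``less than $t$''.} The distance $\dgh(X,Y)$ is the infimum of the Hausdorff distances between isometric copies of $X$ and $Y$ in a common metric space.

\section{Stability of persistent invariants}\label{sec:stab}

We prove the two inequalities of Thm.~\ref{thm:main} independently of each other.

\subsection{Gromov--Hausdorff stability}\label{sec:GH}

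The only topological input is that adding twins of vertices does not change a homotopy type.

\begin{lemma}\label{lem:twin}
Let $Y\subseteq Z$ be sets, let $q:Z\to Y$ fix $Y$ pointwise, and let $L$ be a simplicial complex whose vertices lie in $Y$. Let $K$ be the complex of nonempty finite sets $\sigma\subseteq Z$ with $q(\sigma)\in L$. Then $q:K\to L$ is a homotopy equivalence.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:main}, Eqn.~\eqref{eq:GH}]
Let $\epsilon>2\cdot\dgh(X,Y)$, and place $X$ and $Y$ in a common metric space at Hausdorff distance less than $\epsilon/2$. Set $Z:=X\cup Y$. Choose functions $p:Z\to X$ and $q:Z\to Y$ which fix $X$ and $Y$ pointwise, respectively, and move every point by less than $\epsilon/2$. Each $z\in Z$ equals $p(z)$ or $q(z)$, so $d(p(z),q(z))<\epsilon/2$. By the triangle inequality, every nonempty finite $\sigma\subseteq Z$ satisfies
\begin{equation}\label{eq:diam}
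\lvert\diam p(\sigma)-\diam q(\sigma)\rvert\leq\epsilon.
\end{equation}

Fix $a\leq b$, and let $K$ be the complex of those $\sigma$ with $\diam q(\sigma)\leq b$. We have a strictly commutative diagram of simplicial maps, where $j$ and $\iota$ are inclusions and $q'$ is a restriction of $q$:
\[
\begin{tikzcd}[column sep=large]
\VR_{a-\epsilon}(X)\ar[r,hook,"j"]\ar[d,"q'"'] & K\ar[r,"p"]\ar[d,"q","\simeq"'] & \VR_{b+\epsilon}(X)\\
\VR_a(Y)\ar[r,hook,"\iota"'] & \VR_b(Y).
\end{tikzcd}
\]
Indeed, if $\sigma\in\VR_{a-\epsilon}(X)$, then $p(\sigma)=\sigma$, so Eqn.~\eqref{eq:diam} gives $\diam q(\sigma)\leq a\leq b$. Thus $j$ and $q'$ are defined. If $\sigma\in K$, then Eqn.~\eqref{eq:diam} gives $\diam p(\sigma)\leq b+\epsilon$, so $p$ is defined.

The top row $p\circ j$ is the transition map of $\VR_\bullet(X)$, because $p$ fixes $X$. The map $q$ is a homotopy equivalence by Lem.~\ref{lem:twin}. Hence
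\begin{equation}\label{eq:line}
\I(p\circ j)\overset{\eqref{eq:M}}{\leq}\I(j)\overset{\eqref{eq:W}}{=}\I(q\circ j)=\I(\iota\circ q')\overset{\eqref{eq:M}}{\leq}\I(\iota).
\end{equation}
This is one of the two erosion inequalities, and exchanging $X$ and $Y$ gives the other.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:twin}]
The complex $K$ contains $L$, and $q$ is the identity on $L$. If $\sigma\in K$, then $\sigma\cup q(\sigma)\in K$, since both sets have the same image under $q$. Therefore the formula $(u,s)\mapsto(1-s)u+s\,q(u)$, in barycentric coordinates, defines a map $K\times[0,1]\to K$. It is continuous on $\sigma\times[0,1]$ for each closed simplex $\sigma$, hence continuous. It is a deformation retraction of $K$ onto $L$ ending at $q$.
\end{proof}

\subsection{Homotopy interleaving stability}

\begin{proof}[Proof of Thm.~\ref{thm:main}, Eqn.~\eqref{eq:HI}]
If the components of $w:Z_\bullet\Rightarrow X_\bullet$ are weak homotopy equivalences, and $z_a^b$, $f_a^b$ are the transition maps, then \eqref{eq:W} gives
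\[
\I(z_a^b)=\I(w_b\circ z_a^b)=\I(f_a^b\circ w_a)=\I(f_a^b).
\]
So $X_\bullet\simeq X'_\bullet$ implies $\I(X_\bullet)=\I(X'_\bullet)$, and it suffices to bound $\de$ by $\di$. For an $\epsilon$-interleaving $(\varphi,\psi)$ of $X_\bullet$ and $Y_\bullet$, we have
\[
\psi_b\circ g_a^b\circ\varphi_{a-\epsilon}
=f_{a+\epsilon}^{b+\epsilon}\circ\psi_a\circ\varphi_{a-\epsilon}
=f_{a-\epsilon}^{b+\epsilon}.
\]
Thus $\I(f_{a-\epsilon}^{b+\epsilon})\leq\I(g_a^b)$ by \eqref{eq:M}. The other erosion inequality is symmetric.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\begin{remark}\label{rmk:htpy}
Suppose that a categorical invariant $\I$ takes equal values on homotopic maps, and let $g$ have a homotopy inverse $g'$. By \eqref{eq:M},
\[
\I(f)=\I(g'\circ g\circ f)\leq\I(g\circ f)\leq\I(f),
\]
and likewise $\I(h\circ g)=\I(h)$. So Sec.~\ref{sec:GH} also proves the Gromov--Hausdorff bound under the hypothesis of \cite{MZ}.
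\end{remark}

\section{Persistent cup modules and persistent LS-category}\label{sec:app}

\subsection{Stability of persistent cup modules}

Let $\bfH^*$ be singular cohomology over a field. Let $\Phi^\ell(A)$ be the span of all products of $\ell$ homogeneous classes of positive degree in $\bfH^*(A)$, and let $\deg_n\Phi^\ell(A)$ be its degree-$n$ part. For a map $f:A\to B$, define the matrix
\[
\rk(\Phi(f)):=\Big(\operatorname{rank}\big(f^*:\deg_n\Phi^\ell(B)\to\deg_n\Phi^\ell(A)\big)\Big)_{n,\ell\geq1}.
\]
Its entries lie in $\mathbb{N}\cup\{\infty\}$, and such matrices are ordered entrywise. Evaluating it on transition maps gives the rank invariant $\rk(\Phi(X_\bullet))$ of the persistent cup module \cite[Sec.~4]{MSZ}. The \textbf{cup-length} $\cupl(f)$ is the supremum of those $\ell\geq1$ for which some $\ell$ homogeneous classes of positive degree in the image of $f^*$ have nonzero product, where $\sup\emptyset=0$.

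\begin{proof}[Proof of Thm.~\ref{thm:cup}]
Ranks do not increase under composition, so $\rk(\Phi(\cdot))$ satisfies \eqref{eq:M}. A weak homotopy equivalence induces an isomorphism on singular cohomology \cite[Prop.~4.21]{Hat}. This isomorphism preserves degrees and products, so \eqref{eq:W} holds too. Eqn.~\eqref{eq:HI} now gives the second inequality.

Since $f^*$ is a graded ring homomorphism, $\cupl(f)$ is the supremum of the indices $\ell$ of the nonzero columns of $\rk(\Phi(f))$. This is an order-preserving function of the matrix. Applying it to the erosion inequalities gives the first inequality.

Eqn.~\eqref{eq:GH} bounds both erosion distances by $2\cdot\dgh(X,Y)$. To bound $\dhi$ itself, we run the argument of \cite{BL} with Lem.~\ref{lem:twin} in place of Quillen's theorem. With $\epsilon,Z,p,q$ as in Sec.~\ref{sec:GH}, consider the complexes on $Z$ given by
\[
P_t:=\{\sigma\mid\diam p(\sigma)\leq t\},\qquad Q_t:=\{\sigma\mid\diam q(\sigma)\leq t\}.
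\]
By Lem.~\ref{lem:twin}, the natural maps $p$ and $q$ show that $P_\bullet\simeq\VR_\bullet(X)$ and $Q_\bullet\simeq\VR_\bullet(Y)$. By Eqn.~\eqref{eq:diam}, we have $P_t\subseteq Q_{t+\epsilon}$ and $Q_t\subseteq P_{t+\epsilon}$. These inclusions form an $\epsilon$-interleaving.
\end{proof}

\subsection{Stability of persistent LS-category}

The \textbf{LS-category} $\cat(f)$ is the least $n\geq0$ such that the source of $f$ is covered by $n+1$ open sets on each of which $f$ is null-homotopic. It is $\infty$ if there is no such $n$, and $0$ if the source is empty. It satisfies \eqref{eq:M}, by pulling back covers, and it takes equal values on homotopic maps. By Rmk.~\ref{rmk:htpy}, it is unchanged by composition with a homotopy equivalence on either side.

\begin{proof}[Proof of Cor.~\ref{cor:cat}]
Eqn.~\eqref{eq:GH} follows from the last sentence of Thm.~\ref{thm:main}.

Eqn.~\eqref{eq:HI} needs one more step, because the infimum defining $\dhi$ involves spaces that are not CW complexes. Let $\Gamma A$ be the geometric realization of the singular simplicial set of $A$. It is a CW complex, functorial in $A$, and there is a natural weak homotopy equivalence $\gamma_A:\Gamma A\to A$ \cite[Ch.~16]{May}. By Whitehead's theorem, a weak homotopy equivalence between CW complexes is a homotopy equivalence \cite[Ch.~10]{May}. Hence $\Gamma$ turns weak homotopy equivalences into homotopy equivalences, and $\I(f):=\cat(\Gamma f)$ satisfies \eqref{eq:M} and \eqref{eq:W}.

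If $f:A\to B$ is a map of CW complexes, then $\gamma_A$ and $\gamma_B$ are homotopy equivalences, so
\[
\I(f)=\cat(\gamma_B\circ\Gamma f)=\cat(f\circ\gamma_A)=\cat(f).
\]
Now apply Eqn.~\eqref{eq:HI} to $\I$.
\end{proof}

\section{Discussion}\label{sec:disc}

\runin{Comparison with the earlier proofs.}
Relative to \cite{MSZ}, the proof of Eqn.~\eqref{eq:GH} uses neither the inequality of \cite{BL}, nor Quillen's Theorem~A, nor Eqn.~\eqref{eq:HI}. The homotopy-commutative route is already short, so the gain over it is smaller. Carried out in the standard way under the hypothesis \eqref{eq:W}, that route needs:
\begin{itemize}
\item a distortion estimate, to obtain simplicial maps in both directions;
\item a second estimate on their round trips, to make these contiguous, and hence homotopic, to the transition maps;
\item a proof that \eqref{eq:W} forces $\I$ to take equal values on homotopic maps;
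\item a passage from the resulting homotopy-commutative diagrams to erosion.
\end{itemize}
Here Eqn.~\eqref{eq:diam} is the only estimate. The only homotopy is that of Lem.~\ref{lem:twin}, which involves no metric and supplies exactly the kind of map to which \eqref{eq:W} applies. The values of $\I$ on two homotopic maps are never compared.

\runin{The remaining use of the hypothesis.}
Eqn.~\eqref{eq:line} appeals to \eqref{eq:W} once, and this appeal cannot be dropped. Let $\I(f)\in\mathbb{N}\cup\{\infty\}$ be the number of points in the image of $f$, which satisfies \eqref{eq:M}. Let $X$ be one point and let $Y$ be two points at distance $1$. Then $\I(\VR_\bullet(X))\leq1$ everywhere, while $\I(\VR_\bullet(Y))([a,b])=\infty$ for $a\geq1$. The erosion distance is therefore infinite, although $\dgh(X,Y)$ is finite.

\end{document}
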